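\documentclass[reqno]{amsart}
\usepackage{esint}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the pointwise gradient estimate]{A short proof of the pointwise gradient estimate for singular $p$-Laplace type equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimate of Dong and Zhu, which bounds the gradient of a solution to $-\Div A(x,\nabla u)=\mu$ by the Riesz potential of $\mu$. One argument covers all $p\in(1,2)$. It needs no H\"older or oscillation estimate for gradients and no Gehring lemma. The only regularity results quoted are the difference quotient estimate and the local maximum principle for linear equations. The interior Lipschitz estimate follows at once, and the gradient bounds up to a $C^{1,\mathrm{Dini}}$ boundary follow by a reflection.
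\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\ge2$, and let $\mu$ be a signed Radon measure on $\Omega$ which is finite on bounded sets and is extended by zero to $\R^n$. We study the equation
\begin{equation}\label{eq:u}
-\Div A(x,\nabla u)=\mu\quad\text{in }\Omega
\end{equation}
in the singular range $1<p<2$. Fix $\lambda\ge1$ and $s\ge0$, and write
\[
|\xi|_s=(s^2+|\xi|^2)^{1/2}.
\]
The field $A$ is measurable in $x$, continuous in $\xi$, and differentiable at $\xi\neq0$, where it satisfies
\begin{equation}\label{structure}
\begin{gathered}
|A(x,\xi)|\le\lambda|\xi|_s^{p-1},\qquad |D_\xi A(x,\xi)|\le\lambda|\xi|_s^{p-2},\\
\langle D_\xi A(x,\xi)\eta,\eta\rangle\ge\lambda^{-1}|\xi|_s^{p-2}|\eta|^2\qquad(\eta\in\R^n).
\end{gathered}
\end{equation}
We call $A$ \emph{Dini continuous at $x_0$} if, for all $x\in\Omega$ and $\xi\in\R^n$,
\begin{equation}\label{cont}
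|A(x,\xi)-A(x_0,\xi)|\le\lambda\,\omega(|x-x_0|)\,|\xi|_s^{p-1},
\end{equation}
where $\omega:[0,\infty)\to[0,\infty)$ is a fixed nondecreasing function with
\begin{equation}\label{dini}
\int_0^1\omega(t)\,\frac{dt}{t}<\infty .
\end{equation}
The basic example is
\begin{equation}\label{p-eq}
-\Div\big(a(x)|\nabla u|_s^{p-2}\nabla u\big)=\mu,\qquad
\lambda^{-1}\le a\le\lambda,\quad |a(x)-a(y)|\le\lambda\omega(|x-y|).
\end{equation}
Solutions belong to $W^{1,p}_{\loc}(\Omega)$ and satisfy the equation in the sense of distributions. We write $B_R=B_R(0)$ and $\Omega_R(x)=\Omega\cap B_R(x)$, and $\tau B$ is the ball concentric with $B$ whose radius is $\tau$ times that of $B$. Suprema of functions are essential suprema. The normalized $L^q$ quasi-norm and the truncated Riesz potential are
\[
\|f\|_{q,B}=\Big(\fint_B|f|^q\,dx\Big)^{1/q},\qquad
\mathbf I_1^R(|\mu|)(x)=\int_0^R\frac{|\mu|(B_t(x))}{t^{n-1}}\,\frac{dt}{t}.
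\]

Pointwise bounds for $\nabla u$ in terms of $\mathbf I_1^R$ are due to Mingione \cite{Mi} for $p=2$, to Duzaar and Mingione \cite{DM} for $2-\frac1n<p<2$, and to Kuusi and Mingione \cite{KuMi} for $p>2$. For $\frac{3n-2}{2n-1}<p\le2-\frac1n$, Nguyen and Phuc \cite{NP20} found a bound by a larger potential. Dong and Zhu \cite{DZ} then proved the Riesz potential bound for $\frac{3n-2}{2n-1}<p<2$, and a Lipschitz estimate for all $p\in(1,2)$. The remaining exponents were reached by Nguyen and Phuc \cite{NP23}, through a comparison estimate in mixed-norm spaces for $1<p<\frac32$. For coefficients of Dini mean oscillation and for Orlicz growth, see \cite{XZ} and \cite{LZ}. All these proofs for $p<2$ rest on a decay estimate for the mean oscillation of gradients of solutions to a homogeneous equation, which is a refined form of the $C^{1,\alpha}$ theory.

We prove the following theorem without that theory.

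\begin{theorem}[Interior pointwise gradient estimate]\label{thm:int}
Let $p\in(1,2)$ and $\gamma>0$, and let $u\in W^{1,p}_{\loc}(\Omega)$ solve \eqref{eq:u}. Let $x_0$ be a Lebesgue point of $\nabla u$, and assume \eqref{structure}--\eqref{dini} with this $x_0$. If $B_R(x_0)\subset\Omega$ and $R\in(0,1]$, then
\begin{equation}\label{ineq:int}
|\nabla u(x_0)|\le C\big[\mathbf I_1^R(|\mu|)(x_0)\big]^{\frac1{p-1}}
+C\Big(\fint_{B_R(x_0)}(|\nabla u|+s)^\gamma\,dx\Big)^{1/\gamma},
\end{equation}
where $C=C(n,p,\lambda,\omega,\gamma)$.
\end{theorem}

\begin{remark}
The choice $\gamma=2-p$ gives \cite[Theorem 1.1]{DZ}, without the restriction $p>\frac{3n-2}{2n-1}$. The choice $\gamma=(p-1)^2/2$ gives the interior gradient bound of \cite{NP23}. Condition \eqref{cont} is required only at the point $x_0$.
\end{remark}

Applying Theorem \ref{thm:int} in $B_{R/2}(x_0)$ for almost every $x_0\in B_{R/2}(x)$ gives the next statement, which for $\gamma=2-p$ is \cite[Theorem 1.3]{DZ}.

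\begin{corollary}[Interior Lipschitz estimate]\label{cor:lip}
Let $p\in(1,2)$ and $\gamma>0$, and let $u\in W^{1,p}_{\loc}(\Omega)$ solve \eqref{eq:u}. Assume \eqref{structure}--\eqref{dini} for every $x_0\in\Omega$. If $B_R(x)\subset\Omega$ and $R\in(0,1]$, then, with $C=C(n,p,\lambda,\omega,\gamma)$,
\[
\|\nabla u\|_{L^\infty(B_{R/2}(x))}\le C\big\|\mathbf I_1^R(|\mu|)\big\|_{L^\infty(B_R(x))}^{\frac1{p-1}}
+CR^{-n/\gamma}\big\||\nabla u|+s\big\|_{L^\gamma(B_R(x))}.
\]
\end{corollary}

For the model equation, Theorem \ref{thm:int} also yields estimates up to the boundary.

\begin{definition}\label{def:bdry}
Let $R_0\in(0,1]$, and let $\omega_0$ be nondecreasing and satisfy \eqref{dini}. The boundary of $\Omega$ is of class $C^{1,\mathrm{Dini}}$ if every point of $\partial\Omega$ is the origin of orthonormal coordinates $x=(x_1,x')$ in which
\[
\Omega\cap B_{R_0}=\{x\in B_{R_0}:x_1>\chi(x')\},
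\]
where $\chi\in C^1(\R^{n-1})$, $\chi(0)=0$, $\nabla\chi(0)=0$, and $|\nabla\chi(x')-\nabla\chi(y')|\le\omega_0(|x'-y'|)$ for $|x'-y'|<R_0$.
\end{definition}

\begin{theorem}[Boundary pointwise gradient estimate]\label{thm:bdry}
Let $p\in(1,2)$ and $\gamma>0$, let $\partial\Omega$ be of class $C^{1,\mathrm{Dini}}$, and assume \eqref{dini}. If $u\in W^{1,p}_0(\Omega)$ solves \eqref{p-eq}, then for every Lebesgue point $x_0\in\Omega$ of $\nabla u$ and every $R\in(0,1]$,
\begin{equation}\label{ineq:bdry}
|\nabla u(x_0)|\le C\big[\mathbf I_1^R(|\mu|)(x_0)\big]^{\frac1{p-1}}
+CR^{-n/\gamma}\big\||\nabla u|+s\big\|_{L^\gamma(\Omega_R(x_0))},
\end{equation}
where $C=C(n,p,\lambda,\omega,\gamma,R_0,\omega_0)$. If $u\in C^1(\overline\Omega)$, then $x_0\in\partial\Omega$ is also allowed.
\end{theorem}

This contains \cite[Theorem 1.10]{DZ} and, after taking a supremum as above, the boundary Lipschitz estimate \cite[Theorem 1.11]{DZ}. The modulus of continuity estimates of \cite{DZ} are not reproved here.

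The proof of Theorem \ref{thm:int} has two ingredients.

The first replaces oscillation decay. If $v$ solves a homogeneous equation independent of $x$, then $|\nabla v|_s$ is a subsolution of a linear uniformly elliptic equation. Hence, for every level $k\ge0$,
\[
\sup_{\frac12B}|\nabla v|_s\le k+C\big\|(|\nabla v|_s-k)_+\big\|_{\gamma,B}.
\]
We approximate $u$ by such solutions $v_j$ on shrinking balls, and apply this bound to $v_j$ with $k$ equal to the supremum of $|\nabla v_{j-1}|_s$. Since $k$ has coefficient one, consecutive suprema increase by at most the approximation errors, and these can be summed.

The second is a local comparison between $u$ and its homogeneous replacement $w$ in a ball. The proofs in \cite{DZ,NP23} estimate $u-w$ in the whole comparison domain, with a weight depending on $\nabla u$. The poor integrability of this weight causes the threshold $\frac{3n-2}{2n-1}$ in \cite{DZ} and the mixed norms in \cite{NP23}. We truncate $u-w$ around its median on a smaller ball. This lets us use $\nabla w$ as the weight, and the Poincar\'e inequality then suffices for every $p\in(1,2)$.

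To our knowledge these two steps have not been used for this problem, but they build on known ideas. The successive comparison of $u$ with a homogeneous and then a frozen equation is that of \cite{DM}, and exponents $\gamma<1$ are used as in \cite{NP20,DZ}. Raising a level along shrinking balls goes back to Kilpel\"ainen and Mal\'y \cite{KiMa}. Mingione \cite{Mi} did this for the gradient when $p=2$, using fractional Caccioppoli inequalities, and \cite{TW,KK} bound $u$ itself by means of homogeneous replacements. The subsolution property is Bernstein's classical observation; see \cite{Uh}. Weak-type bounds from truncations come from \cite{B6}, and medians have been used with them for Neumann problems \cite{BGM}. We absorb a small term as in Simon \cite{Si}. Odd reflection is applied to the frozen equation in \cite{DZ}; we apply it to the full equation.

Section \ref{sec2} proves the bound above a level. Section \ref{sec3} proves Theorem \ref{thm:int}, and Section \ref{sec4} deduces Theorem \ref{thm:bdry}. In Sections \ref{sec2} and \ref{sec3}, $C$ depends only on $n,p,\lambda,\gamma$ unless we say otherwise. Theorem numbers in \cite{DZ} refer to its arXiv version.

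\section{A local maximum estimate}\label{sec2}

Let $A_0=A_0(\xi)$ satisfy \eqref{structure}, and consider, in a ball $B$, the equation
\begin{equation}\label{eq:v}
\Div A_0(\nabla v)=0.
\end{equation}

\begin{theorem}\label{thm:max}
Let $v\in W^{1,p}(B)$ solve \eqref{eq:v} and let $\gamma\in(0,1)$. Then for every $k\ge0$,
\begin{equation}\label{ineq:max}
\sup_{\frac12B}|\nabla v|_s\le k+C\big\|(|\nabla v|_s-k)_+\big\|_{\gamma,B}.
\end{equation}
\end{theorem}

We quote two textbook results.
\begin{itemize}
\item[(a)] \emph{Local maximum principle} \cite[Theorem 4.1]{HL}. Let $\mathbf b(x)$ be a measurable matrix with $|\mathbf b|\le\lambda$ and $\langle\mathbf b\eta,\eta\rangle\ge\lambda^{-1}|\eta|^2$. If $Z\in W^{1,2}_{\loc}(B)$ and $\Div(\mathbf b\nabla Z)\ge0$ weakly, then $\sup_{\frac12B}Z\le C(n,\lambda,\gamma)\|Z_+\|_{\gamma,B}$ for every $\gamma>0$.
\item[(b)] \emph{Difference quotients} \cite[Section 8.2]{Gi}. If $s>0$, $A_0$ is smooth, and $v\in W^{1,p}(B)$ solves \eqref{eq:v}, then $v\in W^{2,p}_{\loc}(B)$ and $|\nabla v|_s^{(p-2)/2}D^2v\in L^2_{\loc}(B)$.
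\end{itemize}
We also need the usual consequences of monotonicity. Here $p'=p/(p-1)$.

\begin{lemma}\label{lem:mon}
\textup{(i)} Let $f,g\in L^p(B;\R^n)$, $X=\|f-g\|_{p,B}$, and $M=\||g|_s\|_{p,B}$. Then the function $E=\langle A(x,f)-A(x,g),f-g\rangle$ is nonnegative, and
\begin{equation}\label{ineq:mon}
X^2\le\lambda(X+M)^{2-p}\fint_BE\,dx .
\end{equation}
\textup{(ii)} Let $w\in W^{1,p}(B)$, let $v\in w+W^{1,p}_0(B)$ solve \eqref{eq:v}, and let $F\in L^{p'}(B;\R^n)$ be divergence free. With $\beta=\|F-A_0(\nabla w)\|_{p',B}$ and $M=\||\nabla w|_s\|_{p,B}$, we have
\[
\|\nabla v-\nabla w\|_{p,B}\le C\big(\beta^{\frac1{p-1}}+\beta M^{2-p}\big).
\]
\end{lemma}

\begin{proof}
(i) On the segment from $g$ to $f$ we have $|\xi|_s\le|f-g|+|g|_s$. Integrating \eqref{structure} along it and using $p<2$, we get
\[
|f-g|^2\le\lambda E\,(|f-g|+|g|_s)^{2-p}.
\]
Raise this to the power $p/2$ and use H\"older's inequality with exponents $\frac2p$ and $\frac2{2-p}$.

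(ii) Take $f=\nabla v$ and $g=\nabla w$ in (i), with $A_0$ in place of $A$. Testing with $v-w$ gives $\fint_BE=\fint_B\langle F-A_0(\nabla w),\nabla v-\nabla w\rangle\le\beta X$. Thus $X\le\lambda\beta(X+M)^{2-p}$. If $X\le M$, this gives $X\le2\lambda\beta M^{2-p}$. Otherwise it gives $X^{p-1}\le2\lambda\beta$.
\end{proof}

The Dirichlet problems used below are uniquely solvable in $W^{1,p}$ by the theory of monotone operators.

\begin{proof}[Proof of Theorem \ref{thm:max}]
\emph{Step 1: $s>0$ and $A_0$ is smooth.} Set
\[
H=|\nabla v|_s,\qquad \mathbf a=DA_0(\nabla v),\qquad \mathbf b=H^{2-p}\mathbf a .
\]
By \eqref{structure}, $\mathbf b$ is as in (a). Since $H\ge s$ and $p<2$, (b) shows that $A_0(\nabla v)$, $\nabla v/H$, and $H^{p-1}$ belong to $W^{1,2}_{\loc}(B)$. Differentiating \eqref{eq:v} gives $\Div(\mathbf a\nabla D_lv)=0$. Test this with $\varphi D_lv/H$, where $0\le\varphi\in C_0^\infty(B)$, and sum over $l$:
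\[
\int_B\langle\mathbf a\nabla H,\nabla\varphi\rangle
=-\int_B\varphi\sum_{l,m}\Phi_{lm}(\nabla v)\,\langle\mathbf a\nabla D_lv,\nabla D_mv\rangle\le0 .
\]
Here $(\Phi_{lm})$ is the Hessian of the convex function $\xi\mapsto|\xi|_s$, and the sign is seen by diagonalizing it. The inequality says that $\Div(\mathbf b\nabla H^{p-1})\ge0$, so $H$ is locally bounded by (a). Hence $H\in W^{1,2}_{\loc}(B)$, and we may replace $\varphi$ by $H^{2-p}\varphi$. This gives
\[
\int_B\langle\mathbf b\nabla H,\nabla\varphi\rangle\le-(2-p)\int_B\varphi H^{1-p}\langle\mathbf a\nabla H,\nabla H\rangle\le0 .
\]
Now \eqref{ineq:max} is (a) with $Z=H-k$.

\emph{Step 2: The general case.} Let $A_\varepsilon=A_0*\phi_\varepsilon$, with $\phi_\varepsilon$ a standard mollifier. The function $|\cdot|_s^{p-2}*\phi_\varepsilon$ is comparable to $|\cdot|_{s+\varepsilon}^{p-2}$. This is clear where $|\xi|_s\ge2\varepsilon$, and elsewhere it follows from $|\cdot|^{p-2}*\phi_\varepsilon\le C\varepsilon^{p-2}$. So $A_\varepsilon$ satisfies \eqref{structure} with $s+\varepsilon$ and $C(n,p)\lambda$ in place of $s$ and $\lambda$. Let $v_\varepsilon\in v+W_0^{1,p}(B)$ solve $\Div A_\varepsilon(\nabla v_\varepsilon)=0$. By dominated convergence, $A_\varepsilon(\nabla v)\to A_0(\nabla v)$ in $L^{p'}(B)$. Lemma \ref{lem:mon}(ii), applied to $A_\varepsilon$ with $w=v$ and $F=A_0(\nabla v)$, gives $\nabla v_\varepsilon\to\nabla v$ in $L^p(B)$. Apply Step 1 to $v_\varepsilon$ and let $\varepsilon\to0$.
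\end{proof}

\section{Interior pointwise gradient estimates}\label{sec3}

We take $x_0=0$ and $A_0=A(0,\cdot)$. The last term in \eqref{ineq:int} is nondecreasing in $\gamma$, so we may assume that
\[
0<\gamma<p-1 .
\]
Fix $B_r\Subset\Omega$, and let $w\in u+W^{1,p}_0(B_r)$ solve $\Div A(x,\nabla w)=0$ in $B_r$. For a ball $B\subset B_r$ with any center and with radius $\rho$, put
\[
m_B=\frac{|\mu|(B_r)}{\rho^{n-1}},\qquad M_B=\big\||\nabla w|_s\big\|_{p,B}.
\]

\begin{lemma}\label{lem:u-w}
For every ball $B\subset B_r$,
\[
\|\nabla u-\nabla w\|_{\gamma,B}\le CK,\qquad\text{where } K=m_B^{\frac1{p-1}}+m_BM_B^{2-p}.
\]
\end{lemma}

\begin{proof}
Let $h=u-w$ and let $c$ be a median of $h$ on $B$. For $t>K$ set
\[
\psi=\max\{-\rho t,\min\{h-c,\rho t\}\},\qquad X=\|\nabla\psi\|_{p,B}.
\]
After subtraction of a constant, $\psi$ belongs to $W_0^{1,p}(B_r)$ and is bounded by $2\rho t$. It is then a $W^{1,p}$ limit of functions in $C_0^\infty(B_r)$ with the same bound. The equations for $u$ and $w$ therefore give
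\[
\int_{B_r}\langle A(x,\nabla u)-A(x,\nabla w),\nabla\psi\rangle\,dx\le2\rho t\,|\mu|(B_r).
\]
Almost everywhere, $\nabla\psi$ equals $\nabla u-\nabla w$ or $0$. So the integrand is the nonnegative function $E$ of Lemma \ref{lem:mon} for $f=\nabla w+\nabla\psi$ and $g=\nabla w$. Restricting the integral to $B$ and using \eqref{ineq:mon}, we obtain
\[
X^2\le Ct\,m_B(X+M_B)^{2-p}.
\]
If $X\le M_B$, then $X^2\le CtK$. Otherwise $X^p\le Ct\,m_B\le CtK^{p-1}$. Since $t>K$ and $p/2>p-1$, in both cases
\[
(X/t)^p\le C(K/t)^{p-1}.
\]
Zero is a median of $\psi$ on $B$, so $\|\psi\|_{p,B}\le C\rho X$ by the Poincar\'e inequality. Almost everywhere on $\{|\nabla h|>t\}$ we have $|\psi|=\rho t$ or $|\nabla\psi|>t$. By Chebyshev's inequality,
\[
\frac{|B\cap\{|\nabla h|>t\}|}{|B|}\le\Big(\frac{\|\psi\|_{p,B}}{\rho t}\Big)^p+\Big(\frac Xt\Big)^p\le C\Big(\frac Kt\Big)^{p-1}\qquad(t>K).
\]
Integrate this against $t^{\gamma-1}\,dt$ and use $\gamma<p-1$.
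\end{proof}

Next we freeze the coefficients and eliminate $w$ from the estimate.

\begin{proposition}\label{prop}
Set $m=r^{1-n}|\mu|(B_r)$ and $T=\||\nabla u|_s\|_{\gamma,B_r}+m^{\frac1{p-1}}$. There is $\delta=\delta(n,p,\lambda,\gamma)\in(0,1]$ such that, if $\omega(r)\le\delta$, then some solution $v\in W^{1,p}(B_{r/2})$ of \eqref{eq:v} satisfies
\begin{equation}\label{ineq:prop}
\|\nabla u-\nabla v\|_{\gamma,B_{r/2}}\le C\big(mT^{2-p}+\omega(r)T\big).
\end{equation}
\end{proposition}

\begin{proof}
For a ball $B\subset B_r$ of radius $\rho$, let $v_B\in w+W_0^{1,p}(B)$ solve \eqref{eq:v}. Apply Lemma \ref{lem:mon}(ii) with $F=A(x,\nabla w)$. By \eqref{cont}, $\beta\le\lambda\omega(r)M_B^{p-1}$. Since $\omega(r)\le1$, we get
\begin{equation}\label{w-v}
\|\nabla w-\nabla v_B\|_{p,B}\le C\omega(r)M_B .
\end{equation}
Together with Lemma \ref{lem:u-w}, this gives
\begin{equation}\label{u-v}
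\|\nabla u-\nabla v_B\|_{\gamma,B}\le C\big(m_B^{\frac1{p-1}}+m_BM_B^{2-p}+\omega(r)M_B\big).
\end{equation}
As $m^{\frac1{p-1}}\le mT^{2-p}$, the function $v=v_{B_{r/2}}$ satisfies \eqref{ineq:prop} once we show that
\begin{equation}\label{claim}
M_{B_{r/2}}\le CT .
\end{equation}

Using \eqref{w-v}, then Theorem \ref{thm:max} with $k=0$, and then \eqref{u-v} with Young's inequality, we find
\begin{equation}\label{half}
\begin{aligned}
M_{\frac12B}&\le\sup_{\frac12B}|\nabla v_B|_s+C\delta M_B\\
&\le C\big\||\nabla u|_s\big\|_{\gamma,B}+C\|\nabla u-\nabla v_B\|_{\gamma,B}+C\delta M_B\\
&\le C_\delta\,(r/\rho)^{n/\gamma}\,T+C\delta M_B ,
\end{aligned}
\end{equation}
where $C$ does not depend on $\delta$. In the last line we used $\frac{n-1}{p-1}\le\frac n\gamma$. Let
\[
S=\sup\big\{(\rho/r)^{n/\gamma}M_B:\ B\text{ is a ball of radius }\rho,\ 2B\subset B_r\big\}.
\]
Since $\gamma<p$, we have $S\le M_{B_r}<\infty$. If $2B\subset B_r$, cover $B$ by at most $C(n)$ balls $\frac12B'$, where each $B'$ has radius $\rho/2$ and center in $B$. Then $2B'\subset B_r$, and \eqref{half} applied to each $B'$ yields $S\le C_\delta T+C\delta S$. Choose $\delta$ with $C\delta\le\frac12$. Then $S\le CT$, which proves \eqref{claim}.
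\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Assume that $\mathbf I_1^R(|\mu|)(0)<\infty$. Let $\theta\in(0,\frac12]$ be a number to be chosen, and for $j\ge0$ set
\[
r_j=4^{-j}\theta R,\qquad B^j=B_{r_j},\qquad m_j=\frac{|\mu|(B^j)}{r_j^{n-1}},\qquad U_j=\big\||\nabla u|_s\big\|_{\gamma,B^j}.
\]
Comparing each term with an integral over $(r_j,2r_j)$, we have
\begin{equation}\label{sums}
I:=\sum_{j\ge0}m_j\le C\,\mathbf I_1^R(|\mu|)(0),\qquad
\sum_{j\ge0}\omega(r_j)\le\sigma(\theta):=2\int_0^{2\theta}\omega(t)\,\frac{dt}t .
\end{equation}
By \eqref{dini}, $\sigma(\theta)\to0$ as $\theta\to0$. We require $\sigma(\theta)\le\delta$. Let $v_j\in W^{1,p}(\frac12B^j)$ be given by Proposition \ref{prop} with $r=r_j$, and put
\[
e_j=\|\nabla u-\nabla v_j\|_{\gamma,\frac12B^j},\qquad k_j=\sup_{B^{j+1}}|\nabla v_j|_s .
\]

For $j\ge1$ we have $|\nabla v_{j-1}|_s\le k_{j-1}$ on $B^j$. Hence
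\[
(|\nabla v_j|_s-k_{j-1})_+\le|\nabla v_j-\nabla v_{j-1}|\quad\text{on }\tfrac12B^j .
\]
Theorem \ref{thm:max}, applied to $v_j$ in $\frac12B^j$ with $k=k_{j-1}$, now gives
\begin{equation}\label{key}
k_j\le k_{j-1}+C(e_j+e_{j-1}).
\end{equation}
The same theorem with $k=0$ gives $k_0\le C(U_0+e_0)$. Also $U_{j+1}\le C(k_j+e_j)$. Summing \eqref{key}, we obtain
\begin{equation}\label{summed}
U_{j+1}\le CU_0+C\sum_{i=0}^je_i\qquad(j\ge0).
\end{equation}

Fix $J$ and let $L=I^{\frac1{p-1}}+\max_{j\le J}U_j$, which is finite. For $i\le J$, \eqref{ineq:prop} gives $e_i\le C(m_iL^{2-p}+\omega(r_i)L)$. By \eqref{sums} and \eqref{summed},
\[
L\le I^{\frac1{p-1}}+CU_0+CIL^{2-p}+C\sigma(\theta)L ,
\]
with $C$ independent of $\theta$ and $J$. Fix $\theta=\theta(n,p,\lambda,\gamma,\omega)$ so that also $C\sigma(\theta)\le\frac12$. Since $0<2-p<1$, Young's inequality gives $L\le C(I^{\frac1{p-1}}+U_0)$. As $J$ is arbitrary,
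\[
\sup_jU_j\le C\big[\mathbf I_1^R(|\mu|)(0)\big]^{\frac1{p-1}}+C\theta^{-n/\gamma}\big\||\nabla u|_s\big\|_{\gamma,B_R}.
\]
Finally, $U_j\to|\nabla u(0)|_s$, because $0$ is a Lebesgue point of $\nabla u$ and $\gamma<1$. This proves \eqref{ineq:int}.
\end{proof}

\section{Global gradient estimates for the model equation}\label{sec4}

After flattening the boundary and reflecting, the coefficients may jump across a hyperplane. In suitable coordinates they are nevertheless Dini continuous at $x_0$, which is all that Theorem \ref{thm:int} requires.

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
Choose $\kappa\in(0,R_0/8]$ with $\omega_0(2\kappa)\le\frac12$. Set $r=\kappa R$ and $d=\operatorname{dist}(x_0,\partial\Omega)$. If $d\ge r$, apply Theorem \ref{thm:int} in $B_r(x_0)$. If $d<r$, use the coordinates of Definition \ref{def:bdry} at a boundary point nearest to $x_0$. Then $x_0=(d,0')$.

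\emph{Step 1: Flattening.} Let $\Gamma(y)=(y_1+\chi(y'),y')$ and $B^+=B_{2r}\cap\{y_1>0\}$. Then $\det D\Gamma=1$, $\Gamma(x_0)=x_0$, $\Gamma(B^+)\subset\Omega$, and $\Gamma$ is $\frac32$-Lipschitz on $B_{2r}$. On $B^+$ define
\[
u_1=u\circ\Gamma,\qquad a_1=a\circ\Gamma,\qquad P=(D\Gamma^T)^{-1},\qquad \mu_1(G)=\mu(\Gamma(G)).
\]
We have $|P(y)-\mathrm{Id}|=|\nabla\chi(y')|\le\omega_0(|y'|)\le\frac12$. The function $u_1$ has zero trace on $\{y_1=0\}$ and solves
\begin{equation}\label{eq:u1}
-\Div A_1(y,\nabla u_1)=\mu_1,\qquad A_1(y,\xi)=a_1(y)\,|P(y)\xi|_s^{p-2}P(y)^TP(y)\xi .
\end{equation}

\emph{Step 2: Reflection.} Let $Q=\operatorname{diag}(-1,1,\dots,1)$. Extend $u_1$ and $\mu_1$ to $B_{2r}$ as odd in $y_1$, with no mass on $\{y_1=0\}$. Extend $a_1$ as an even function, and put $P(y)=QP(Qy)Q$ for $y_1<0$. On $\{y_1=0\}$, define $a_1$ and $P$ as limits from $B^+$. Then $u_1\in W^{1,p}(B_{2r})$, and $F=A_1(y,\nabla u_1)$ satisfies $F(Qy)=-QF(y)$. For $\varphi\in C_0^\infty(B_{2r})$,
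\[
\int_{B_{2r}}\langle F,\nabla\varphi\rangle
=\int_{B^+}\langle F,\nabla(\varphi-\varphi\circ Q)\rangle
=\int_{B^+}(\varphi-\varphi\circ Q)\,d\mu_1=\int_{B_{2r}}\varphi\,d\mu_1 .
\]
The middle equality holds because $\varphi-\varphi\circ Q$ vanishes on $\{y_1=0\}$. It is therefore a limit of functions in $C_0^\infty(B^+)$, both in $W^{1,p}(B^+)$ and boundedly pointwise. Thus \eqref{eq:u1} holds in $B_{2r}$.

The field $A_1$ satisfies \eqref{structure} with a constant depending only on $p$ and $\lambda$. Note that $P(x_0)=\mathrm{Id}$, that $|y'|\le|y-x_0|$, and that $|Qy-x_0|\le|y-x_0|$ when $y_1<0$. Consequently, in $B_{2r}$,
\[
|A_1(y,\xi)-A_1(x_0,\xi)|\le C\big(\omega(2|y-x_0|)+\omega_0(|y-x_0|)\big)|\xi|_s^{p-1},
\]
so $A_1$ is Dini continuous at $x_0$.

\emph{Step 3: Conclusion.} If $d>0$, then $x_0$ is a Lebesgue point of $\nabla u_1$ with value $\nabla u(x_0)$, because $D\Gamma$ is continuous and $D\Gamma(x_0)=\mathrm{Id}$. The same is true if $d=0$ and $u\in C^1(\overline\Omega)$: then $\nabla u(0)$ is normal to $\partial\Omega$, so $\nabla u_1$ is continuous at $0$. For $t\le r$, the reflection maps the lower part of $B_t(x_0)$ into the upper part, and $\Gamma$ maps the upper part into $\Omega_{2t}(x_0)$. Hence
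\[
|\mu_1|(B_t(x_0))\le2|\mu|(B_{2t}(x_0)),\qquad
\int_{B_r(x_0)}(|\nabla u_1|+s)^\gamma\le C\int_{\Omega_{2r}(x_0)}(|\nabla u|+s)^\gamma .
\]
Since $2r=2\kappa R\le R$, Theorem \ref{thm:int} applied to $u_1$ in $B_r(x_0)$ gives \eqref{ineq:bdry}.
\end{proof}

\end{document}
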